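\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Lem}{Lemma}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Cor}{Corollary}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\newenvironment{enuma}{\begin{enumerate}[$(a)$]}{\end{enumerate}}

\title[Differentials and derivations of cluster tilted algebras]{A short proof of the potential formula for the first Hochschild cohomology group of a cluster tilted algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the dimension of the first Hochschild cohomology group of a cluster tilted algebra equals its potential invariant when the algebra is cyclically oriented or of type $\tilde{\mathbb D}$ or $\tilde{\mathbb E}$. One argument covers both classes, and it applies to every type which is a tree.
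\end{abstract}

\maketitle

\section*{Introduction}

This note contains a short proof of the main theorem of Assem, Bustamante, Trepode and Valdivieso \cite{ABTV19}, which reads the first Hochschild cohomology group of certain cluster tilted algebras off their potential. Cluster tilted algebras go back to \cite{BMR07} and, in type $\mathbb A$, to \cite{CCS06}. By \cite{ABS08}, they are the \emph{relation extensions} $B=C\ltimes E$, where $C$ is tilted and $E=\Ext^2_C(DC,C)$. By \cite{K11}, such an algebra is the jacobian algebra of a potential $W$ built from the relations of $C$. Linking the cycles of $W$ which share an arrow divides them into classes \cite{ABDLS19}, whose number $N_W$ is the \emph{potential invariant}.

The group $\HH^1(B)$ was computed for schurian $B$ in \cite{AR09} and for tame $B$ in \cite{ARS15}. An exact sequence relating it to $\HH^1(C)$ is given in \cite{ABIS13,AGST16}. Starting from this sequence, \cite{ABTV19} treats two classes separately. For cyclically oriented algebras, the proof uses the relations found in \cite{BT13}, sequential walks, strongly minimal relations and two case analyses of the chords of a cycle. For the types $\tilde{\mathbb D}$ and $\tilde{\mathbb E}$, it appeals to \cite{ARS15}, which rests on the structure theory of tilted algebras of euclidean type. Our aim is to replace all of this by one argument, which only needs $\HH^1(C)=0$. It gives the following statement, containing \cite[Theorem A]{ABTV19}.

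\subsection*{Theorem A}{\it Let $C$ be a tilted algebra, $E=\Ext^2_C(DC,C)$ and $B=C\ltimes E$. Let $W$ be the Keller potential attached to any presentation of $C$ and any system of relations. Assume that $B$ is cyclically oriented, or that its type is a tree, for instance $\tilde{\mathbb D}$ or $\tilde{\mathbb E}$. Then
\[\dim_\K\HH^1(B)=N_W=\dim_\K\End_{C-C}(E),\]
and ${}_CE_C$ is a direct sum of $N_W$ pairwise orthogonal bricks.}

\medskip

In particular, \cite[Conjecture 4.6]{ABIS13} holds for all tree types, including the wild ones.

The proof has two steps. First, $\Ho^1(C,E)=0$ for every tilted algebra $C$, because this group is a second cohomology group of a hereditary algebra. This identifies $\HH^1(B)$ with $\End_{C-C}(E)$. Second, every endomorphism of $E$ is induced by an endomorphism of the bimodule $\Omega$ of differentials of $C$. The latter yields one derivation of $C$ for each point of the quiver. These derivations are inner, and this forces the endomorphism to be a scalar on each class of $W$.

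The tools are classical. The first step applies to a new bimodule the double complex behind Happel's tilting invariance of Hochschild cohomology \cite{Hap89}. The second uses the transpose of Auslander and Bridger \cite{AB69}, differentials and double derivations as in \cite{CQ95,CEG07}, and an argument of Happel and Ringel \cite{HR82}. Lemmata \ref{sub:cyc} and \ref{sub:red} are special cases of known results, and we include direct proofs of them.

Section 1 fixes the notation, Section 2 contains three lemmata on tilted and cluster tilted algebras, and Section 3 proves Theorem A.

\section{Preliminaries}

\subsection{Notation}\label{sub:not}
Algebras are basic, connected and finite dimensional over an algebraically closed field $\K$. We write $\otimes=\otimes_\K$ and $D=\Hom_\K(-,\K)$. Paths are composed from left to right.

Let $C=\K Q/I$ with $Q$ acyclic and $I$ admissible, and let $F$ be the ideal of $\K Q$ generated by the arrows. Fix a \emph{system of relations} $\R$, that is, a minimal generating set of $I$ contained in $\bigcup_{i,j}e_iIe_j$. The space $e_i(FI+IF)e_j$ is spanned by products $u\sigma v$, where $\sigma\in\R$ and the paths $u,v$ are not both trivial. As $Q$ is acyclic, such a $\sigma$ does not go from $i$ to $j$. Hence no element of $\R$ lies in $FI+IF$.

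\subsection{Hochschild cohomology}\label{sub:hh}
For a bimodule $M$, put $\Ho^n(C,M)=\Ext^n_{C^e}(C,M)$ and $\HH^n(C)=\Ho^n(C,C)$, where $C^e$ is the enveloping algebra. The group $\Ho^1(C,M)$ consists of the derivations $C\to M$ modulo the inner ones. Each class contains a \emph{normalised} derivation, that is, one vanishing on all the $e_i$. Since $e_iCe_i=\K e_i$, a normalised derivation $\delta\colon C\to C$ is inner if and only if there is a function $h\colon Q_0\to\K$ with
\begin{equation}\label{eq:inner}
\delta(c)=\bigl(h(j)-h(i)\bigr)c\qquad\text{for all }c\in e_iCe_j .
\end{equation}
If $A=\K\Delta$ is hereditary, then $\Ho^2(A,-)=0$, and $\HH^1(A)=0$ when $\Delta$ is a tree \cite{Hap89}.

\subsection{Differentials}\label{sub:diff}
Let $P_0=\bigoplus_{x\in Q_0}Ce_x\otimes e_xC$, let $\mu\colon P_0\to C$ be the multiplication, and let $\Omega=\Ker\mu$. There is a normalised derivation $d\colon C\to\Omega$ given on an arrow $a\colon i\to j$ by
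\[da=a\otimes e_j-e_i\otimes a.\]
Assume that $C$ has global dimension at most two. The minimal bimodule resolution of $C$, see \cite{BK99}, gives an exact sequence
\[0\longrightarrow P_2\stackrel{\eta}{\longrightarrow}P_1\longrightarrow\Omega\longrightarrow0 .\]
Here $P_1$ has a summand $Ce_i\otimes e_jC$, with generator $[a]$, for each arrow $a\colon i\to j$. Likewise $P_2$ has such a summand, with generator $[\rho]$, for each $\rho\in\R$ from $i$ to $j$. The second map sends $[a]$ to $da$. The element $\eta[\rho]$ is obtained by replacing each path $a_1\cdots a_m$ of $\rho$ by $\sum_la_1\cdots a_{l-1}[a_l]a_{l+1}\cdots a_m$.

The functor $(-)^*=\Hom_{C^e}(-,C^e)$ is a duality on finitely generated projective bimodules. The natural isomorphism $\Ext^n_C(X,Y)\cong\Ho^n(C,\Hom_\K(X,Y))$ of \cite[IX.4]{CE56}, together with $\Hom_\K(DC,C)\cong C\otimes C$, gives isomorphisms of bimodules
\begin{equation}\label{eq:transpose}
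E=\Ext^2_C(DC,C)\cong\Ext^2_{C^e}(C,C^e)\cong\Ext^1_{C^e}(\Omega,C^e)=\Coker\eta^*.
\end{equation}

\section{Cluster tilted algebras}

\subsection{Bound quivers}\label{sub:bq}
From now on, $C=\End_A(T)=\K Q/I$, where $T$ is a basic tilting right module over a hereditary algebra $A=\K\Delta$. We use the following facts of tilting theory \cite{HR82,ASS06}. The quiver $Q$ is acyclic, and $C$ has global dimension at most two. Each indecomposable summand $e_xT$ of $T_A$ has endomorphism algebra $\K$. The left module ${}_CT$ is tilting, and $\Hom_C(T,T)\cong A$.

The underlying graph of $\Delta$ is the \emph{type} of $B=C\ltimes E$. It does not depend on the choice of $C$ \cite{ABS08b}. By the proof of \cite[Theorem 3.4]{ABS08}, the bimodule $E$ is $\Hom(T,\tau^{-1}T[1])$, computed in the derived category of $A$. Since $\Ext^2_A=0$, this reads, with $\tau$ now the translation in the module category,
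\begin{equation}\label{eq:E}
E\cong\Ext^1_A(T,\tau^{-1}T).
\end{equation}

The quiver $\tilde Q$ of $B$ consists of the \emph{old} arrows, those of $Q$, and of a \emph{new} arrow $\alpha_\rho\colon j\to i$ for each $\rho\in\R$ from $i$ to $j$ \cite[Theorem 2.6]{ABS08}. The new arrows generate $E$ as a bimodule. The \emph{Keller potential} is $W=\sum_{\rho\in\R}\alpha_\rho\rho$, and $B$ is the quotient of $\K\tilde Q$ by the cyclic derivatives $\partial_\beta W$, for $\beta\in\tilde Q_1$ \cite{K11}.

The \emph{terms} of $W$ are the cycles $\alpha_\rho p$, where $p$ is a path occurring in $\rho$. A term has length at least three, contains exactly one new arrow and visits no point twice. The \emph{classes} of $W$ are those of the equivalence relation on the terms generated by having an arrow in common. Their number is $N_W$.

\subsection{Derivations into the relation bimodule}\label{sub:van}
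Part $(a)$ of the next lemma is due to Happel \cite[4.2]{Hap89}. The same computation gives $(b)$.

\begin{Lem}
For every tilted algebra $C$, we have
\begin{enuma}
\item $\HH^1(C)\cong\HH^1(A)$;
\item $\Ho^1(C,E)=0$.
\end{enuma}
\end{Lem}

\begin{proof}
Let $M$ be a $C$-$A$-bimodule, and let $P_\bullet$, $P'_\bullet$ be projective bimodule resolutions of $C$ and $A$. The two spectral sequences of the double complex $\Hom_{C-A}(P_\bullet\otimes_CT\otimes_AP'_\bullet,M)$ have second pages
\[\Ho^p(C,\Ext^q_A(T,M))\qquad\text{and}\qquad\Ho^p(A,\Ext^q_C(T,M)).\]
Assume that ${}_CM$ is generated by the tilting module ${}_CT$, so that $\Ext^q_C(T,M)=0$ for $q>0$. Assume also that $\Ext^q_A(T,M)=0$ for all $q$ except one value $r$. Then both sequences collapse, and
\[\Ho^1(C,\Ext^r_A(T,M))\cong\Ho^{1+r}(A,\Hom_C(T,M)).\]
Taking $M=T$ and $r=0$ gives $(a)$.

For $(b)$, let $M$ be the quotient of $\tau^{-1}T$ by the trace of $T_A$, which is a subbimodule. As $\Ext^1_A(DA,-)$ is right exact, we have $\tau^{-1}T=\Ext^1_A(DA,T)\cong T\otimes_A\Ext^1_A(DA,A)$. So $\tau^{-1}T$, and hence $M$, is generated by ${}_CT$. The trace is the torsion part for the torsion pair defined by $T_A$, so $\Hom_A(T,M)=0$ and $\Ext^1_A(T,M)\cong E$ by \eqref{eq:E}. Taking $r=1$ gives $\Ho^1(C,E)\cong\Ho^2(A,\Hom_C(T,M))=0$.
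\end{proof}

\subsection{Products through a point}\label{sub:rank}
The following lemma is a variant of familiar facts on exceptional modules, compare \cite{Sch92}. The first half of its proof is the argument of \cite[4.1]{HR82}.

\begin{Lem}
For distinct points $i,x,j$, the multiplication $e_iCe_x\otimes e_xCe_j\to e_iCe_j$ is injective or surjective. In particular, it is injective if $Q$ has an arrow from $i$ to $j$.
\end{Lem}

\begin{proof}
Put $X=e_jT$, $Y=e_xT$ and $Z=e_iT$. The map in question is the composition $\Hom_A(Y,Z)\otimes\Hom_A(X,Y)\to\Hom_A(X,Z)$. Suppose that its kernel contains a nonzero element $\sum_{l=1}^mg_l\otimes f_l$, written with the $g_l$ linearly independent and the $f_l$ linearly independent. These define nonzero maps $f\colon X\to Y^m$ and $g\colon Y^m\to Z$ with $gf=0$.

We claim that $g$ is surjective. Let $U$ be its image. Since $A$ is hereditary, the extension $0\to U\to Z\to Z/U\to0$ is the pushout of an extension $0\to Y^m\to V\to Z/U\to0$. The resulting exact sequence $0\to Y^m\to U\oplus V\to Z\to0$ splits, because $\Ext^1_A(Z,Y)=0$. Thus $U$ is a summand of $Y^m\oplus Z$. If $U\ne Z$, then $U\cong Y^r$, with $r<m$ because $g$ is not injective. But then the $m$ independent maps $g_l$ lie in the $r$-dimensional space $\Hom_A(Y,U)$. This proves the claim. Dually, $f$ is injective.

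Let $L=\Ker g$. Both of the maps
\[\Hom_A(Y^m,Z)\longrightarrow\Ext^1_A(Y^m,L)\longrightarrow\Ext^1_A(X,L)\]
are surjective, the first because $\Ext^1_A(Y,Y)=0$, the second because $f$ is injective and $A$ is hereditary. So for any $u\colon X\to Z$ there is $g'\colon Y^m\to Z$ such that $u-g'f$ has zero image in $\Ext^1_A(X,L)$. This means that $u-g'f=gf'$ for some $f'\colon X\to Y^m$. Hence $u$ is a sum of maps factoring through $Y$, and the multiplication is surjective.

Finally, the image lies in $\rad^2C$, so it contains no arrow.
\end{proof}

\subsection{Cyclically oriented cluster tilted algebras}\label{sub:cyc}
A \emph{chordless cycle} is a full subquiver whose underlying graph is a cycle. The algebra $B$ is \emph{cyclically oriented} if $\tilde Q$ has no multiple arrows and all its chordless cycles are oriented. The next lemma also follows from \cite[4.7, 4.8]{BT13}.

\begin{Lem}
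If $B$ is cyclically oriented, then $\HH^1(C)=0$.
\end{Lem}

\begin{proof}
First, every chordless cycle $c$ is a term of $W$. Indeed, consider the representation of $\tilde Q$ with $\K$ at the points of $c$, the identity on its arrows and zero elsewhere. It is not nilpotent, so some $\partial_\beta W$ does not annihilate it. Hence $W$ has a term $\beta q$ with $q$ running inside $c$. As $c$ is full, $\beta$ lies on $c$ too, and so $\beta q=c$. In particular, $\tilde Q$ has no cycle of length two, and every chordless cycle contains exactly one new arrow.

Next, no old arrow $a\colon i\to j$ is parallel to another path $p$ of $Q$. Otherwise, take a shortest walk from $j$ to $i$ avoiding $a$ in the full subquiver of $\tilde Q$ on the points of $p$. With $a$, it forms a chordless cycle, so it is a path of length at least two. Its first and last arrows are both new, because $Q$ is acyclic. This is a contradiction.

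A normalised derivation $\delta$ of $C$ therefore multiplies each old arrow $a$ by a scalar $w(a)$. It lifts to the derivation $p\mapsto w(p)p$ of $\K Q$, where $w$ is extended additively to paths, and this lift preserves $I$. Since $\tilde Q$ has no multiple arrows, each $\rho\in\R$ is the only element of $\R$ with its source and target. Hence $\delta(\rho)\equiv\kappa_\rho\rho$ modulo $FI+IF$ for some scalar $\kappa_\rho$. Put $w(\alpha_\rho)=-\kappa_\rho$.

Let $\alpha_\rho p$ be a chordless cycle. No proper subpath of $p$ occurs in a relation $\sigma\in\R$, for $\alpha_\sigma$ would be a chord. So $p$ occurs in no element of $FI+IF$, and comparing the coefficients of $p$ gives $w(p)=\kappa_\rho$. Thus $w$ sums to zero along every chordless cycle. Cutting along chords, we see that its signed sum along every closed walk is zero. Hence there is a function $h$ with $w(a)=h(j)-h(i)$ for all $a\colon i\to j$, and $\delta$ is inner.
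\end{proof}

\section{Proof of Theorem A}

\subsection{Reduction to the relation bimodule}\label{sub:red}
The case of the exact sequence of \cite{ABIS13,AGST16} that we need is elementary.

\begin{Lem}
If $\HH^1(C)=0$, then $\HH^1(B)\cong\End_{C-C}(E)$.
\end{Lem}

\begin{proof}
By Lemma \ref{sub:van}, we have $\Ho^1(C,B)=\HH^1(C)\oplus\Ho^1(C,E)=0$. So every class in $\HH^1(B)$ contains a derivation $\delta$ vanishing on $C$, and such a $\delta$ is a morphism of $C$-$C$-bimodules. For a new arrow $\alpha_\rho\colon j\to i$ we have $e_jCe_i=0$, so $\delta(\alpha_\rho)\in E$. Hence $\delta(E)\subseteq E$.

Conversely, since $E^2=0$, every $\varphi\in\End_{C-C}(E)$ extends by zero on $C$ to a derivation of $B$. Suppose that this is the inner derivation given by $z+\varepsilon$, with $z\in C$ and $\varepsilon\in E$. Then $z$ is central in $C$, hence a scalar, and $\varepsilon$ commutes with $E$. So $\varphi=0$.
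\end{proof}

\subsection{Endomorphisms of $\Omega$}\label{sub:omega}
This is the main step.

\begin{Lem}
Assume that $\HH^1(C)=0$, and let $\psi\in\End_{C-C}(\Omega)$.
\begin{enuma}
\item For each old arrow $a$, there is a scalar $\lambda_a$ with $\psi(da)=\lambda_a\,da$.
\item If $a$ and $b$ occur in the same relation $\rho\in\R$, then $\lambda_a=\lambda_b$.
\end{enuma}
\end{Lem}

\begin{proof}
The map $\psi d\colon C\to\Omega\subseteq P_0$ is a normalised derivation, and so is each of its components $\theta_x\colon C\to Ce_x\otimes e_xC$. Then $\mu\theta_x$ is a normalised derivation of $C$. It is inner, so it has the form \eqref{eq:inner} for some function $h_x$.

$(a)$ Let $a\colon i\to j$. Then $\theta_x(a)\in e_iCe_x\otimes e_xCe_j$, and $\mu\theta_x(a)$ is a multiple of $a$. If $x\ne i,j$, this multiple lies in $\rad^2C$, so it is zero, and Lemma \ref{sub:rank} gives $\theta_x(a)=0$. Moreover $\theta_i(a)=e_i\otimes\mu\theta_i(a)$ and $\theta_j(a)=\mu\theta_j(a)\otimes e_j$. So $\psi(da)$ is a linear combination of $e_i\otimes a$ and $a\otimes e_j$. As it lies in $\Ker\mu$, it equals $\lambda_a\,da$ for some $\lambda_a$. We note that then
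\begin{equation}\label{eq:h}
h_x(j)-h_x(i)=\begin{cases}\lambda_a&\text{if }x=j,\\-\lambda_a&\text{if }x=i,\\0&\text{otherwise.}\end{cases}
\end{equation}

$(b)$ Let $\rho$ go from $i$ to $j$, and put $\gamma_x=h_x(j)-h_x(i)$. Sum \eqref{eq:h} along any path $p=a_1\cdots a_m$ of $Q$ from $i$ to $j$. We get $\gamma_i=-\lambda_{a_1}$ and, for $x\ne i,j$,
\[\gamma_x=\begin{cases}\lambda_{a_l}-\lambda_{a_{l+1}}&\text{if $x$ is the target of $a_l$},\\0&\text{if $p$ avoids $x$.}\end{cases}\]
It suffices to show that $\gamma_x=0$ for all $x\ne i,j$, for then $\lambda_a=-\gamma_i$ for every arrow $a$ of every such path.

Suppose that $\gamma_x\neq0$ for some $x\ne i,j$. Then every path $p$ from $i$ to $j$ factors at $x$ as $p=p'p''$, so that $e_i(\K Q)e_j=e_i(\K Q)e_x\otimes e_x(\K Q)e_j$. The Leibniz rule gives $\theta_x(p)=\gamma_x\,p'\otimes p''$. Since $\rho$ is zero in $C$, we have $\theta_x(\rho)=0$, so $\rho$ lies in the kernel of the projection onto $e_iCe_x\otimes e_xCe_j$. This kernel is
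\[e_iIe_x\otimes e_x(\K Q)e_j+e_i(\K Q)e_x\otimes e_xIe_j\subseteq IF+FI,\]
which contradicts \ref{sub:not}.
\end{proof}

\subsection{Endomorphisms of $E$}\label{sub:end}
Number the classes of $W$ from $1$ to $N=N_W$. The terms coming from one relation $\rho$ share the arrow $\alpha_\rho$, so they lie in one class. Let $\R_s$ be the set of relations in the class $s$, and let $\mathcal A_s$ be the set of old arrows occurring in them. Let $\R_0=\emptyset$, and let $\mathcal A_0$ be the set of arrows occurring in no term of $W$.

The $\R_s$ partition $\R$, and the $\mathcal A_s$ partition $Q_1$. So $\eta$ is the direct sum of maps $\eta_s$, for $0\le s\le N$, where $\eta_s$ involves only the generators indexed by $\R_s$ and $\mathcal A_s$. Consequently $\Omega=\bigoplus_{s=0}^N\Omega_s$, where $\Omega_s=\Coker\eta_s$ is generated by the $da$ with $a\in\mathcal A_s$, and $\Omega_0$ is projective. By \eqref{eq:transpose},
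\[E=E_1\oplus\cdots\oplus E_N,\qquad\text{where }E_s=\Ext^1_{C^e}(\Omega_s,C^e)=\Coker\eta_s^*.\]
This is the decomposition of \cite[1.2.2]{ABDLS19}. Each $E_s$ is nonzero: relations consist of paths of length at least two, so the image of $\eta_s^*$ lies in the radical of its nonzero target.

\begin{Prop}
If $\HH^1(C)=0$, then every $\varphi\in\End_{C-C}(E)$ acts on each $E_s$ as a scalar.
\end{Prop}

\begin{proof}
Lift $\varphi$ to an endomorphism of the projective presentation $\eta^*\colon P_1^*\to P_2^*$ of $E$. Its dual is an endomorphism of $\eta\colon P_2\to P_1$. This induces $\psi\in\End_{C-C}(\Omega)$ such that $\varphi=\Ext^1_{C^e}(\psi,C^e)$.

By Lemma \ref{sub:omega}$(a)$, $\psi$ preserves each $\Omega_s$. For $s\ge1$, any two relations of $\R_s$ are joined by a chain of relations in which consecutive ones share an old arrow. By Lemma \ref{sub:omega}$(b)$, $\lambda_a$ is therefore constant on $\mathcal A_s$. So $\psi$ acts on $\Omega_s$ as a scalar, and $\varphi$ acts on $E_s$ as the same scalar.
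\end{proof}

\subsection{Proof of the main theorem}
We have $\HH^1(C)=0$. This follows from Lemma \ref{sub:cyc} if $B$ is cyclically oriented, and from Lemma \ref{sub:van}$(a)$ and \ref{sub:hh} if its type is a tree. By Proposition \ref{sub:end}, $\End_{C-C}(E_s)=\K$ and $\Hom_{C-C}(E_s,E_t)=0$ for $s\ne t$. Thus $E_1,\dots,E_N$ are the indecomposable summands of $E$, they are pairwise orthogonal bricks, and $\End_{C-C}(E)\cong\K^{N_W}$. Lemma \ref{sub:red} now gives $\dim_\K\HH^1(B)=N_W$. \qed

\subsection{Reading the invariant in the quiver}
The proof also yields a formula which does not mention the potential. Here a \emph{cycle} is a cycle of the underlying graph of $\tilde Q$, with no repeated point or arrow. Among the arrows which lie on cycles, lying on a common cycle generates an equivalence relation. We call its classes the \emph{cyclic blocks} of $\tilde Q$.

\begin{Cor}
Under the hypotheses of Theorem A, $\dim_\K\HH^1(B)$ is the number of cyclic blocks of $\tilde Q$.
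\end{Cor}

\begin{proof}
The terms of $W$ are cycles, so it suffices to show that all the arrows of any cycle belong to a single class of $W$. Let $\psi$ act by pairwise distinct scalars on $\Omega_1,\dots,\Omega_N$ and on the generators $da$ of $\Omega_0$. Give each new arrow $\alpha_\rho$ the scalar $\lambda$ of the arrows in $\rho$. Summing along a path of $\rho$ shows that \eqref{eq:h} holds for new arrows as well.

Thus $h_x$ is constant along walks avoiding $x$, and $\lambda_b=h_x(x)-h_x(y)$ whenever an arrow $b$ joins $x$ and $y$. If $b$ and $b'$ are consecutive arrows of a cycle meeting at $x$, then their other endpoints are joined by a walk avoiding $x$, so $\lambda_b=\lambda_{b'}$. Hence $\lambda$ is constant on the cycle. As a cycle has at least two arrows, they all belong to one class of $W$.
\end{proof}

The quivers in the two examples closing \cite[Section 3]{ABTV19} have two cyclic blocks and one cyclic block respectively, in agreement with the dimensions found there.

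\end{document}
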